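\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\bb{{\mathbf b}}\def\bm{{\mathbf m}}\def\bn{{\mathbf n}}
\def\bu{{\mathbf u}}\def\bv{{\mathbf v}}
\def\bx{{\mathbf x}}\def\by{{\mathbf y}}\def\bz{{\mathbf z}}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}\def\cN{{\mathcal N}}
\def\fB{{\mathfrak B}}\def\fE{{\mathfrak E}}\def\fK{{\mathfrak K}}
\def\fM{{\mathfrak M}}\def\fN{{\mathfrak N}}\def\fS{{\mathfrak S}}
\def\fT{{\mathfrak T}}\def\fn{{\mathfrak n}}\def\ft{{\mathfrak t}}
\def\d{{\,{\rm d}}}\def\ep{\varepsilon}\def\meas{{\rm meas}}
\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}

\title[Irrational ternary quadratic polynomials]{Gaps between the values of irrational ternary quadratic polynomials}
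\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the real numbers that are not close to any value taken at an integral point by a positive definite ternary quadratic polynomial. For every irrational polynomial of this kind, with no Diophantine hypothesis, we show that such numbers occupy a subset of $[0,N]$ of measure $O(N^{3/4+\ep})$. We also save a power in every interval $[N,N+N^{\vartheta}]$ with $\frac12<\vartheta\le 1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}
Let $Q$ be a positive definite quadratic form in $s$ variables which is not a multiple of an integral form. Davenport and Lewis \cite{DL} conjectured that the gaps between consecutive values of $Q$ on $\Z^s$ tend to zero when $s\ge 5$. This was proved by Bentkus and G\"otze \cite{BG} for $s\ge 9$, and by G\"otze \cite{Go} for $s\ge 5$. A binary form has only $O(N)$ values up to $N$, whereas a ternary form has about $N^{3/2}$ when they are counted with multiplicity. One therefore expects the true threshold to be $s=3$. Here the problem is open, and the modular forms that govern integral ternary forms \cite{DSP} have no known substitute. One may still ask how much of the real line is taken up by long gaps. A mean square argument shows that they have density zero, but it yields no rate of decay valid for all irrational forms. The purpose of this paper is to save a fixed power for every irrational ternary form, however well its coefficients may be approximated by rational numbers.

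We allow linear terms as well. Let $G$ be a real, symmetric, positive definite $3\times 3$ matrix, let $\bb\in\R^3$, and put
$$f(\bx)=\tfrac12\bx^TG\bx+\bb\cdot\bx .$$
We call $f$ \emph{irrational} when it is not a real multiple of a polynomial with integer coefficients. Given $\tau>0$, write $\cN(\mu)$ for the number of $\bx\in\Z^3$ with
\begin{equation}\label{1.1}
|f(\bx)-\mu|<\tau ,
\end{equation}
and let $Z(N,M)$ be the measure of the set of $\mu\in[N,N+M]$ for which $\cN(\mu)=0$. Statements involving $\ep$ are asserted for each $\ep>0$, and implicit constants may depend on $f$, $\tau$ and $\ep$. Our main result is proved in \S\S\ref{sect:2}--\ref{sect:6}.

\begin{theorem}\label{theorem1.1}
Suppose that $f$ is irrational, that $\tau>0$, and that $2\le M\le N$. Then
\begin{equation}\label{1.2}
Z(N,M)\ll N^\ep\bigl(N^{1/2}+MN^{-1/4}\bigr).
\end{equation}
Indeed, the same bound holds for the measure of the set of $\mu\in[N,N+M]$ for which $\cN(\mu)<\mu^{1/2}/\log\mu$.
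\end{theorem}

Thus, when $\vartheta>\frac12$, the inequality (\ref{1.1}) is soluble for almost all $\mu\in[N,N+N^\vartheta]$. The term $N^{1/2}$ in (\ref{1.2}) is what square-root cancellation on the minor arcs would give in a mean square argument. A gap of length $\ell>\tau$ contains an interval of length $\ell/3$ whose points are all at distance at least $\tau/3$ from the values of $f$. On summing (\ref{1.2}) over dyadic intervals, we therefore obtain the following consequence.

\begin{corollary}\label{corollary1.2}
Suppose that $f$ is irrational, and let $s_1<s_2<\cdots$ be its values on $\Z^3$. Then for each $\tau>0$ one has
$$\sum_{\substack{s_{j+1}\le N\\ s_{j+1}-s_j>\tau}}(s_{j+1}-s_j)\ll N^{3/4+\ep}.$$
\end{corollary}

This applies to the Laplace spectrum of every irrational flat torus of dimension three. It applies also to sums of three squares with an irrational shift, an instance of the problem studied by Chow \cite{Ch}.

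We turn next to the asymptotic formula. Put $\Omega=4\sqrt2\,\pi(\det G)^{-1/2}$, so that the shell defined by (\ref{1.1}) has volume asymptotic to $2\tau\Omega\mu^{1/2}$. We say that $f$ is of \emph{finite type} when there is a number $\omega>0$ such that, for all large real $\alpha$, some coefficient of $\alpha f$ is at distance at least $\alpha^{-\omega}$ from the integers. By Liouville's theorem, this holds whenever two of the coefficients of $f$ have an irrational algebraic ratio. In \S\ref{sect:6} we prove the following.

\begin{theorem}\label{theorem1.3}
Suppose that $f$ is of finite type, that $\tau$ and $\eta$ are positive, and that $2\le M\le N$. Then the set of $\mu\in[N,N+M]$ for which
$$|\cN(\mu)-2\tau\Omega\mu^{1/2}|>\eta\mu^{1/2}$$
has measure $O_\eta\bigl(N^\ep(N^{1/2}+MN^{-1/4})\bigr)$.
\end{theorem}

Some Diophantine hypothesis is necessary here, as we show in \S\ref{sect:7}.

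\begin{theorem}\label{theorem1.4}
Let $\tau>0$, and let $\Psi(N)$ be any function tending to infinity. Then there is an irrational number $\gamma\in(1,2)$ with the following property. When $f(\bx)=x_1^2+x_2^2+\gamma x_3^2$, there are arbitrarily large $N$ for which
\begin{equation}\label{1.3}
\meas\{\mu\in[N,2N]:\cN(\mu)\ge 4\tau\Omega\mu^{1/2}\}\ge N/\Psi(N).
\end{equation}
\end{theorem}

In particular, no estimate for the variance of $\cN(\mu)$ about its expected value can prove Theorem \ref{theorem1.1} for all irrational $f$.

It remains to place these results among earlier ones. For an irrational ternary form $Q$, the bound $Z(N,N)=o(N)$ follows on applying the quantitative Oppenheim theorem of Eskin, Margulis and Mozes \cite{EMM} to $Q(\bx)-Q(\by)$. Mean square estimates for diagonal inequalities are developed by Br\"udern, Kawada and Wooley \cite{BKW}. Kim, Marklof and Welsh \cite{KMW} have recently studied the pair correlation of the values of diagonal ternary forms. The work closest to ours is that of Parsell and Wooley \cite{PW}, who save a power in the exceptional set for every irrational diagonal form of degree $k\ge 3$ in sufficiently many variables. We use their observation that irrationality need only supply a saving $o(1)$, provided that this saving is uniform in $\mu$. Their argument depends on the form being diagonal, and on the absolute convergence of the sum over the classical major arcs. Neither property is available here. We know of no earlier power saving that is valid for all irrational ternary forms, even in the diagonal case.

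Our proof has three parts. First, we control the generating function by the successive minima of a symplectic lattice, as do Davenport \cite{Da} and G\"otze \cite{Go}. We show that all the rational matrices which approximate multiples of $G$, up to a height close to $N^{1/4}$, are proportional to one another. Second, this puts the corresponding frequencies near rational multiples of three fixed numbers. Their contribution can then be estimated in high moments from upper bounds alone, by a device related to those of Bourgain \cite{Bo} and Br\"udern \cite{Br}. Third, the few arcs that remain need not be negligible, but we show that their total contribution is positive for every $\mu$. For this we compare a truncated singular series with an Euler product, as in Vaughan's work \cite{Va} on ternary additive problems.

\section{The generating function and the minor arcs}\label{sect:2}
Fix a number $\delta$ with $0<\delta\le 1/100$. Let $N$ be large, suppose that $2\le M\le N$, and put
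$$P=N^{1/2},\quad L=\log N,\quad U=N^\delta,\quad H=N^{1/4}U^{-1},\quad Y=\exp\bigl(L/(\log L)^2\bigr).$$
Thus $Y$ exceeds every fixed power of $L$, and $Y=N^{o(1)}$. Fix a smooth function $w:\R^3\to[0,1]$ of compact support, with $w(\by)=1$ whenever $\frac12\by^TG\by\le 3$. Fix also a smooth function $\phi:\R\to[0,1]$ which is supported in $(-2\tau,2\tau)$ and does not vanish identically. Implicit constants may now depend on $\delta$, $w$ and $\phi$ as well. Writing $e(z)=e^{2\pi iz}$, we define
$$\theta(\alpha)=P^{-3}\sum_{\bx\in\Z^3}w(\bx/P)e(\alpha f(\bx))\quad\text{and}\quad K(\alpha)=\int_\R\phi(t)e(-\alpha t)\d t .$$
Then $\theta(\alpha)\ll1$ and $K(0)>0$, and $K$ decays faster than any power. For measurable $\fB\subseteq\R$, put
$$\rho(\mu;\fB)=N\int_\fB\theta(\alpha)K(\alpha)e(-\alpha\mu)\d\alpha .$$
When $N\le\mu\le 2N$, one has $w(\bx/P)=1$ wherever $\phi(f(\bx)-\mu)\ne0$. Fourier inversion therefore gives
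\begin{equation}\label{2.1}
\sum_{\bx\in\Z^3}\phi(f(\bx)-\mu)=P\rho(\mu;\R).
\end{equation}

Let $\Lambda(\alpha)$ be the lattice in $\R^6$ consisting of the vectors
\begin{equation}\label{2.2}
\bv=\bigl(P^{-1}G^{1/2}\bu,\;PG^{-1/2}(\alpha G\bu-\bn)\bigr)\qquad(\bu,\bn\in\Z^3),
\end{equation}
and let $\nu_1\le\dots\le\nu_6$ be its successive minima in the Euclidean norm. Note that $\nu_1\gg P^{-1}$. The standard alternating form on $\R^6$ takes the integral value
\begin{equation}\label{2.3}
\langle\bv,\bv'\rangle=\bu\cdot\bn'-\bu'\cdot\bn
\end{equation}
at two vectors of the shape (\ref{2.2}), and it satisfies $|\langle\bv,\bv'\rangle|\le|\bv||\bv'|$. The irrationality of $f$ is not used in this section or the next.

\begin{lemma}\label{lemma2.1}
For every real $\alpha$, one has
$$|\theta(\alpha)|^2\ll P^{-3}\prod_{i=1}^3\max\{1,\nu_i^{-1}\}.$$
\end{lemma}

\begin{proof}
Since $f(\bx+\bu)-f(\bx)=f(\bu)+\bu^TG\bx$, we have
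$$|\theta(\alpha)|^2\le P^{-6}\sum_{\bu\in\Z^3}\Bigl|\sum_{\bx\in\Z^3}w((\bx+\bu)/P)w(\bx/P)e(\alpha\bu^TG\bx)\Bigr|.$$
The inner sum vanishes unless $|\bu|\ll P$. By Poisson summation it is
$$\ll P^3\sum_{\bn\in\Z^3}(1+P|\alpha G\bu-\bn|)^{-7},$$
and hence $|\theta(\alpha)|^2\ll P^{-3}\sum_{\bv\in\Lambda(\alpha)}(1+|\bv|)^{-7}$. For $t\ge1$, the number of lattice vectors of length at most $t$ is $O(t^6\prod_{i=1}^6\max\{1,\nu_i^{-1}\})$. It therefore suffices to show that $\nu_4\ge1$. A non-degenerate alternating form on $\R^6$ cannot vanish on a subspace of dimension four. Among any four independent lattice vectors there are consequently two for which (\ref{2.3}) is a non-zero integer, and one of these has length at least $1$.
\end{proof}

The next lemma is a variant of the spacing principle of \cite{BG} and \cite{Go}. Let $\fE(\sigma,J)$ be the set of $\alpha$ for which $\Lambda(\alpha)$ contains a vector (\ref{2.2}) with $|\bv|\le\sigma$ and $J/2<|G^{1/2}\bu|\le J$.

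\begin{lemma}\label{lemma2.2}
Suppose that $0<\sigma\le\frac14$ and $0<J\le2\sigma P$. Then for every interval $I$, one has
$$\meas(\fE(\sigma,J)\cap I)\ll(1+J^2\meas(I))\frac{\sigma}{PJ}.$$
\end{lemma}

\begin{proof}
It suffices to treat an interval of length $(2J^2)^{-1}$. Given a vector as in the definition of $\fE(\sigma,J)$, put $\by=G^{1/2}\bu$ and $\bz=\alpha\by-G^{-1/2}\bn$, so that $|\bz|\le\sigma/P$. Cover $\R^3$ by $O(1)$ cones, in each of which any two vectors make an angle of at most $\pi/3$. Consider two points $\alpha,\alpha'\in\fE(\sigma,J)\cap I$ for which $\by$ and $\by'$ lie in the same cone. Then $J^2/8\le\by\cdot\by'\le J^2$, and
$$\bu\cdot\bn'-\bu'\cdot\bn=(\alpha'-\alpha)\,\by\cdot\by'+(\by'\cdot\bz-\by\cdot\bz').$$
The first term on the right has modulus at most $\frac12$, and the second has modulus at most $2J\sigma/P\le\frac14$. The integer on the left therefore vanishes, whence $|\alpha-\alpha'|\le16\sigma/(PJ)$. The lemma follows on summing over the cones.
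\end{proof}

We divide the real line into the trivial arcs $\ft=\{\alpha:|\alpha|>U\}$, the minor arcs
$$\fn=\{\alpha:|\alpha|\le U\text{ and }\nu_3>H/P\},$$
and the intermediate arcs
$$\fN=\{\alpha:|\alpha|\le U\text{ and }\nu_3\le H/P\}.$$
The decay of $K$ shows that
\begin{equation}\label{2.4}
\rho(\mu;\fB)\ll N^{-1}\qquad(\fB\subseteq\ft).
\end{equation}

\begin{lemma}\label{lemma2.3}
For every measurable set $\fB\subseteq\fn$, one has
$$\int_N^{N+M}|\rho(\mu;\fB)|^2\d\mu\ll(P+M/H)L^4 .$$
\end{lemma}

\begin{proof}
Majorise the indicator function of $[N,N+M]$ by a function with integral $O(M)$ whose Fourier transform is supported in $[-1/M,1/M]$. This shows that the integral in question is
\begin{equation}\label{2.5}
\ll N^2M\sup_{\alpha\in\fB}|\theta(\alpha)|^2\,\sup_I\meas(\fB\cap I)\int_\fB|K(\alpha)|\d\alpha ,
\end{equation}
where $I$ runs over the intervals of length $2/M$. We split $\fB$ into $O(L^2)$ pieces, and show that (\ref{2.5}) is $O(P+M/H)$ for each. The lemma then follows from the triangle inequality.

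On the piece where $\nu_1>\frac14$, Lemma \ref{lemma2.1} gives $|\theta(\alpha)|^2\ll P^{-3}$, and so (\ref{2.5}) is $O(P)$. Elsewhere, a shortest vector of $\Lambda(\alpha)$ has $\bu\ne{\mathbf 0}$. We may therefore take each remaining piece to be a subset of $\fE(\sigma,J)$ on which $\sigma/2<\nu_1\le\sigma$, where $\sigma$ and $J$ are powers of $2$ with $\sigma\le\frac14$ and $1\ll J\le2\sigma P$. On such a piece, Lemma \ref{lemma2.1} yields
$$|\theta(\alpha)|^2\ll P^{-3}\sigma^{-2}\min\{\sigma^{-1},P/H\}.$$
By Lemma \ref{lemma2.2}, the last two factors in (\ref{2.5}) are $O((1+J^2/M)\sigma/(PJ))$ and $O(J\sigma/P)$ respectively. Hence (\ref{2.5}) is
$$\ll MP^{-1}\min\{\sigma^{-1},P/H\}(1+\sigma^2P^2/M)\ll M/H+P,$$
as required.
\end{proof}

\section{Pruning the intermediate arcs}\label{sect:3}
We first show that one integral matrix governs the whole of $\fN$. Write $|A|$ for the largest modulus of an entry of a matrix $A$. Suppose that $A$ is a positive definite integral $3\times3$ matrix whose entries have no common factor, and put $\Delta=\det A$. Let $D(r)$ denote the index in $\Z^3$ of the lattice $\{\bu:A\bu\equiv{\mathbf 0}\pmod r\}$. The invariant factors of $A$ have the shape $1,e_2,e_3$ with $e_2e_3=\Delta$, and $D(r)=r^3/((r,e_2)(r,e_3))$. It follows that
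\begin{equation}\label{3.1}
D(r)\ge\max\{r,r^3/\Delta\},\qquad\text{and}\qquad D(dq)=D(d)q^3\quad\text{when $(q,\Delta)=1$.}
\end{equation}

\begin{lemma}\label{lemma3.1}
There is a symmetric matrix $A$ of the above type, with $|A|\ll N^{3/4}$, which has the following properties. The eigenvalues $\kappa_1,\kappa_2,\kappa_3$ of $G^{-1/2}AG^{-1/2}$ satisfy $\kappa_i\asymp|A|$. Further, for each $\alpha\in\fN$ there is a reduced fraction $a/r$ such that
\begin{equation}\label{3.2}
D(r)\ll H^3,\qquad |a||A|/r\ll|\alpha|,
\end{equation}
and
\begin{equation}\label{3.3}
|\theta(\alpha)|^2\ll D(r)^{-1}\prod_{i=1}^3\bigl(1+N|\alpha-\kappa_ia/r|\bigr)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha\in\fN$, and choose independent vectors $\bv_1,\bv_2,\bv_3\in\Lambda(\alpha)$ with $|\bv_i|=\nu_i$. The associated integral vectors satisfy
\begin{equation}\label{3.4}
|\bu_i|\ll H\quad\text{and}\quad|\alpha G\bu_i-\bn_i|\ll H/N .
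\end{equation}
If the $\bu_i$ were dependent, there would be a non-trivial relation $\sum c_i\bu_i={\mathbf 0}$ with integers $c_i\ll H^2$. The integral vector $\sum c_i\bn_i$ would then be $O(H^3/N)$, and hence zero, contrary to the independence of the $\bv_i$. We may therefore define a rational matrix $B$ by the relations $B\bu_i=\bn_i$. The integers $\langle\bv_i,\bv_j\rangle$ have modulus less than $1$ and so vanish. By (\ref{2.3}), this means that $B$ is symmetric.

From (\ref{3.4}) and Cramer's rule, we have $|B-\alpha G|\ll H^3/N=U^{-4}H^{-1}$. If $B\ne0$, then some $\bn_i$ is non-zero, and (\ref{3.4}) forces $|\alpha|\gg H^{-1}$. Thus
\begin{equation}\label{3.5}
B=0\qquad\text{or}\qquad B=\alpha(G+O(U^{-4})).
\end{equation}

Now take a second point $\alpha'\in\fN$, with its vectors $\bu'_j$, $\bn_j'$ and its matrix $B'$. Put $\gamma_{ij}=\bu_i^TG\bu_j'$, so that $\gamma_{ij}\ll H^2$. The numbers
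$$a_{ij}=\bu_i^TB\bu_j'=\bn_i\cdot\bu_j'\quad\text{and}\quad a'_{ij}=\bu_i^TB'\bu_j'=\bu_i\cdot\bn_j'$$
are integers. By (\ref{3.4}), they differ from $\alpha\gamma_{ij}$ and $\alpha'\gamma_{ij}$ respectively by $O(H^2/N)$. Hence
$$a_{ij}a'_{kl}-a_{kl}a'_{ij}\ll UH^4/N=U^{-3},$$
and these integers all vanish. Since the $\bu_i$ and the $\bu_j'$ are bases of $\R^3$, it follows that $B$ and $B'$ are linearly dependent.

If $B=0$ for every $\alpha\in\fN$, let $A$ be the identity matrix. Otherwise, let $A$ be the positive definite integral matrix with coprime entries to which all the non-zero $B$ are proportional. For each $\alpha$ we then have $B=(a/r)A$ with $(a,r)=1$ and $r\ge1$. The relation (\ref{3.5}) shows that $\kappa_i\asymp|A|$ and $|a||A|/r\ll|\alpha|$. The lattice $\{\bu\in\Z^3:B\bu\in\Z^3\}$ has index $D(r)$ and contains the $\bu_i$, whence $D(r)\ll H^3$. This confirms (\ref{3.2}). On applying it at a point with $a\neq0$, if there is one, we see from (\ref{3.1}) that $|A|\ll UH^3\le N^{3/4}$.

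Finally, the vectors (\ref{2.2}) with $\bn=B\bu$ form a lattice of rank three, with determinant
$$D(r)(\det G)^{1/2}\prod_{i=1}^3\bigl(P^{-2}+P^2(\alpha-\kappa_ia/r)^2\bigr)^{1/2}.$$
This lattice contains $\bv_1,\bv_2,\bv_3$, so its determinant is at most $\nu_1\nu_2\nu_3$. The bound (\ref{3.3}) now follows from Lemma \ref{lemma2.1}.
\end{proof}

The estimate (\ref{3.3}) assigns a weight of about $r^{-3/2}$ to each fraction $a/r$, and these weights are not summable. They are nonetheless adequate in high moments. Define
$$\Xi=\max_{1\le n\le N^3}\prod_{p\mid n}(1-p^{-\delta})^{-1},$$
where, as always, $p$ denotes a prime. The integers here have $O(L)$ prime factors, so that $\log\Xi\ll L^{1-\delta}$ and $\Xi=Y^{o(1)}$. Also, put
$$\fK=\{\alpha:|\alpha|\le Y\text{ and }|\theta(\alpha)|>Y^{-1}\}.$$

\begin{lemma}\label{lemma3.2}
Let $\fB$ be a measurable subset of $\fN\setminus\fK$. Then $\rho(\mu;\fB)\ll Y^{-\delta/3}$ for all $\mu\in[N,N+M]$ outside a set of measure $O\bigl(L(MN^{-1/4}+N^{1/2+3\delta})\bigr)$.
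\end{lemma}

\begin{proof}
When $\alpha\notin\fK$, either $|\alpha|>Y$ or $|\theta(\alpha)|\le Y^{-1}$. In both cases
\begin{equation}\label{3.6}
\theta(\alpha)K(\alpha)\ll Y^{-\delta}|\theta(\alpha)|^{1-\delta}(1+|\alpha|)^{-2}.
\end{equation}
Attach to each $\alpha\in\fB$ the first fraction $a/r$, in some fixed enumeration, that satisfies (\ref{3.2}) and (\ref{3.3}). Attach also the first index $i$ that minimises $|\alpha-\kappa_ia/r|$. Write $r=dq$, where every prime factor of $d$ divides $\Delta$, and $(q,\Delta)=1$. For $R=2,4,8,\dots$, let $\fB_R$ be the part of $\fB$ on which $R/2\le q<R$. By (\ref{3.1}) and (\ref{3.2}) we have $q\ll H$, and so we may suppose that $R\le N^{1/4}$.

The substitution $\alpha=\kappa_ia/(dq)+t/N$ gives
\begin{equation}\label{3.7}
\rho(\mu;\fB_R)=\sum_{i=1}^3\sum_d\int_\R e(-\mu t/N)F_{i,d,t}(-\kappa_i\mu/d)\d t,
\end{equation}
where
$$F_{i,d,t}(\xi)=\sum_{q\le R}\sum_{a\in\Z}c(a,q)e(a\xi/q).$$
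Here $c(a,q)=\theta(\alpha)K(\alpha)$ if $\alpha$ lies in $\fB_R$ and has the data $i,a,d,q$ attached to it, and $c(a,q)=0$ otherwise. Put $T=1+d/|A|$. From (\ref{3.2}), (\ref{3.3}) and (\ref{3.6}), we obtain
$$c(a,q)\ll V\Bigl(1+\frac{|a|}{Tq}\Bigr)^{-2},\quad\text{where}\quad V=Y^{-\delta}\bigl(D(d)R^3(1+|t|)^3\bigr)^{-(1-\delta)/2}.$$

Let $l$ be a natural number. As $\mu$ runs over $[N,N+M]$, the variable $\xi=-\kappa_i\mu/d$ runs over an interval of length $\kappa_iM/d\le N^2$. Moreover $d/\kappa_i\ll T$. Lemma \ref{lemma8.1} of the appendix therefore gives, uniformly in $l$,
$$\Bigl(\int_N^{N+M}|F_{i,d,t}(-\kappa_i\mu/d)|^{2l}\d\mu\Bigr)^{1/(2l)}\ll VTR\bigl(M^{1/(2l)}R^\delta\Xi+R\bigr).$$
Since $\Delta\ll|A|^3$, it follows from (\ref{3.1}) that $T\ll D(d)^{1/3}$, and also $\Delta\le N^3$. Hence
$$\sum_dT\,D(d)^{-(1-\delta)/2}\ll\sum_dd^{-\delta}\le\Xi .$$
The integral over $t$ converges because $3(1-\delta)/2>1$. We apply Minkowski's inequality to (\ref{3.7}), and absorb $\Xi^2$ and the implicit constant into $Y^{\delta/2}$. For large $N$, this yields
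$$\Bigl(\int_N^{N+M}|\rho(\mu;\fB_R)|^{2l}\d\mu\Bigr)^{1/(2l)}\le Y^{-\delta/2}R^{3\delta}\bigl(M^{1/(2l)}R^{-1/2}+R^{1/2}\bigr).$$
Consequently, the set of $\mu\in[N,N+M]$ with $|\rho(\mu;\fB_R)|>2Y^{-\delta/2}$ has measure at most
\begin{equation}\label{3.8}
MR^{-l(1-6\delta)}+R^{l(1+6\delta)}.
\end{equation}

Take $l$ to be the largest integer with $R^l\le N^{1/2}$. Then $l\ge2$, and so $R^l\ge N^{l/(2l+2)}\ge N^{1/3}$. Thus (\ref{3.8}) is at most $MN^{-1/4}+N^{1/2+3\delta}$. The lemma follows on summing over the $O(L)$ values of $R$.
\end{proof}

\section{The major arcs}\label{sect:4}
We must now locate the set $\fK$, and here the linear part of $f$ matters. When $h$ is a polynomial, let $\|h\|$ be the largest modulus of a coefficient of $h(P\by)$, regarded as a polynomial in $\by$. We use Poisson summation in the following form. Suppose that $\chi$ has period $q$ in each coordinate, and that $\psi$ is a real polynomial. Then
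\begin{equation}\label{4.1}
P^{-3}\sum_{\bx\in\Z^3}\chi(\bx)w(\bx/P)e(\psi(\bx))=\sum_{\bm\in\Z^3}c_\bm\int_{\R^3}w(\by)e\bigl(\psi(P\by)-P\bm\cdot\by/q\bigr)\d\by,
\end{equation}
where $c_\bm=q^{-3}\sum_{\bx\bmod q}\chi(\bx)e(\bm\cdot\bx/q)$.

\begin{lemma}\label{lemma4.1}
One of the following two alternatives holds.
\begin{enumerate}
\item[(i)] Every $\alpha\in\fK$ satisfies $\alpha\ll Y^3/N$.
\item[(ii)] One has $f=\lambda g+E$, where $g$ is a quadratic polynomial without constant term whose coefficients are integers with no common factor, and where
$$\lambda\ge Y^{-4}\quad\text{and}\quad\|E\|\ll Y^6 .$$
Moreover, for each $\alpha\in\fK$ there is a reduced fraction $a/q$ with $q\le Y^3$ and $\alpha-a/(\lambda q)\ll Y^7/N$.
\end{enumerate}
If $f$ is irrational, then in case {\rm(ii)} one has $\lambda=o(1)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\alpha\in\fK$. Since $\nu_1\gg P^{-1}$, Lemma \ref{lemma2.1} shows that $\nu_3\ll Y^2/P$, and so $\alpha\in\fN$. By (\ref{3.1}) and (\ref{3.3}), we have $\alpha G=(a/r)A+X$, where $r\ll Y^2$ and $|X|\ll Y^2/N$. Apply (\ref{4.1}) with modulus $2r$, taking
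$$\chi(\bx)=e\bigl(a\bx^TA\bx/(2r)\bigr)\quad\text{and}\quad\psi(\bx)=\tfrac12\bx^TX\bx+\alpha\bb\cdot\bx .$$
The derivatives of order $j$ of $w(\by)e(\frac12N\by^TX\by)$ are $O(Y^{2j})$. Integrating by parts, we find that
$$Y^{-1}<|\theta(\alpha)|\ll\sum_{\bm\in\Z^3}\bigl(1+PY^{-2}|\alpha\bb-\bm/(2r)|\bigr)^{-4}.$$
If every distance $|\alpha\bb-\bm/(2r)|$ exceeded $Y^3/P$, the right hand side would be $O(Y^{-4})$. For a suitable $\bm$, therefore, the polynomial $h_\alpha(\bx)=(a\bx^TA\bx+\bm\cdot\bx)/(2r)$ satisfies
\begin{equation}\label{4.2}
\|\alpha f-h_\alpha\|\le Y^3 .
\end{equation}
Its coefficients have the common denominator $2r\le Y^3$.

If every $h_\alpha$ is zero, then (\ref{4.2}) gives (i). Suppose instead that $h_{\alpha_0}\ne0$ for some $\alpha_0\in\fK$. For $\alpha,\alpha'\in\fK$, consider a $2\times2$ minor formed from the coefficients of $h_\alpha$ and $h_{\alpha'}$. It is $O(Y^4/P)$ by (\ref{4.2}), and its denominator is at most $Y^6$, so it vanishes. Hence there is a single polynomial $g$, as in (ii), such that each $h_\alpha$ equals $(a/q)g$ for some reduced fraction $a/q$ with $q\le Y^3$.

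Write $h_{\alpha_0}=(a_0/q_0)g$. This polynomial has a coefficient of modulus at least $Y^{-3}$, and so $|\alpha_0|\gg Y^{-3}$. Put $\lambda=a_0/(q_0\alpha_0)$, choosing the sign of $g$ so that $\lambda>0$. Then $\lambda\ge Y^{-4}$, and (\ref{4.2}) shows that $E=f-\lambda g$ satisfies $\|E\|\ll Y^6$. For every $\alpha\in\fK$, we have
$$\bigl(\alpha-a/(\lambda q)\bigr)\lambda g=(\alpha f-h_\alpha)-\alpha E .$$
The right hand side has norm $O(Y^7)$, whilst $\|\lambda g\|\gg N$. This proves (ii).

Finally, the coefficients of $f-\lambda g$ are $O(Y^6/P)$. If $\lambda$ exceeds a fixed positive number, then $g$ lies in a fixed finite set. An irrational $f$ is at a positive distance from the real multiples of the members of this set, so this cannot happen for large $N$.
\end{proof}

In case (i), we take $\fM$ to be the single interval $|\alpha|\le P^{-6/5}$. In case (ii), we suppose that $f$ is irrational, so that $\lambda\le1$. Let $C$ be the Hessian matrix of $g$, and put $\Gamma=2\det C$. Since $\lambda C=G+o(1)$, the integer $\Gamma$ is positive and satisfies
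\begin{equation}\label{4.3}
\Gamma\asymp\lambda^{-3}\le Y^{12}.
\end{equation}
Define the sets of natural numbers
\begin{align*}
\cD_1&=\{q\le P^{1/20}:p\mid q\Rightarrow p\mid\Gamma\},\\
\cD_2&=\{q\le P^{1/20}:p\mid q\Rightarrow p\nmid\Gamma\text{ and }p\le Y^3\},
\end{align*}
and put $\cD=\{q_1q_2:q_1\in\cD_1,\ q_2\in\cD_2\}$. Let $\cF$ be the set of reduced fractions $a/q$ with $q\in\cD$ and $|a|\le\lambda qU$, so that $\cF$ has $O(P^{1/5}U)$ elements. We take $\fM$ to be the union of the disjoint intervals
$$|\alpha-a/(\lambda q)|\le P^{-6/5}\qquad(a/q\in\cF).$$
Every $q\le Y^3$ belongs to $\cD$, and so in both cases Lemma \ref{lemma4.1} shows that
\begin{equation}\label{4.4}
\fK\subseteq\fM .
\end{equation}

In case (ii), write
$$S(q,a)=q^{-3}\sum_{\bx\bmod q}e(ag(\bx)/q),$$
and for a finite set $\cC$ of natural numbers put
\begin{equation}\label{4.5}
\fT(\xi;\cC)=\sum_{q\in\cC}\sum_{\substack{a\in\Z\\(a,q)=1}}S(q,a)K\bigl(a/(\lambda q)\bigr)e(-a\xi/q).
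\end{equation}

\begin{lemma}\label{lemma4.2}
Suppose that $N\le\mu\le2N$. In case {\rm(i)}, one has
$$\rho(\mu;\fM)=\Omega(\mu/N)^{1/2}K(0)+O(P^{-1/10}).$$
In case {\rm(ii)}, the same formula holds with $K(0)$ replaced by the mean of $\fT(\xi;\cD)$ with respect to a probability measure in $\xi$, which may depend on $\mu$.
\end{lemma}

\begin{proof}
We treat case (ii). Case (i) is the same calculation for the fraction $0/1$ alone, in which $g$ and $E$ play no part. Let $a/q\in\cF$, and write $\gamma=a/(\lambda q)$ and $\alpha=\gamma+\beta$. Then
$$\alpha f=(a/q)g+\psi,\quad\text{where}\quad\psi=\beta f+\gamma E .$$
When $|\beta|\le P^{-6/5}$, we have $\|\psi\|\ll P^{4/5}$, whereas $P/q\ge P^{9/10}$. Apply (\ref{4.1}) with $\chi(\bx)=e(ag(\bx)/q)$, and integrate by parts in the terms with $\bm\ne{\mathbf 0}$. This gives
$$\theta(\alpha)=S(q,a)v(\beta)+O(P^{-10}),\quad\text{where}\quad v(\beta)=\int_{\R^3}w(\by)e(\psi(P\by))\d\by .$$

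The Hessian of the quadratic polynomial $\psi(P\by)$ is $N\beta G+O(UY^6)$. When $|\beta|\ge P^{-6/5}$, the standard estimate for an integral with quadratic phase therefore gives $v(\beta)\ll(N|\beta|)^{-3/2}$. Extending the integral over one arc to the whole line thus changes $\rho(\mu;\fM)$ by $O(P^{-2/5})$. On summing over $\cF$ and using Fourier inversion, we obtain
\begin{equation}\label{4.6}
\rho(\mu;\fM)=P^{-1}\sum_{a/q\in\cF}S(q,a)\int_{\R^3}\phi(f(\bx)-\mu)e(-ag(\bx)/q)\d\bx+O(P^{-1/10}).
\end{equation}

Let $\bx_0$ be the point at which $f$ is least. We write $\bx=\bx_0+(s-f(\bx_0))^{1/2}\by$, where $s=f(\bx)$ and $\frac12\by^TG\by=1$. In these coordinates
$$\d\bx=\Omega(s-f(\bx_0))^{1/2}\d s\d\varpi(\by),$$
for a fixed probability measure $\varpi$ on the ellipsoid. When $s=\mu+t$ with $|t|<2\tau$, we have $(s-f(\bx_0))^{1/2}=\mu^{1/2}+O(P^{-1})$. The gradient of $E$ is $O(Y^6/P)$ in the region concerned, and $ag/q=\gamma(f-E)$. Hence
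$$ag(\bx)/q=a\xi(\by)/q+\gamma t+O(UY^6/N),$$
where $\xi(\by)=\lambda^{-1}(\mu-E(\bx_0+\mu^{1/2}\by))$. The integral in (\ref{4.6}) is consequently equal to
$$\Omega\mu^{1/2}K(\gamma)\int e(-a\xi(\by)/q)\d\varpi(\by)+O(UY^6/P).$$
By the decay of $K$, the terms of (\ref{4.5}) with $|a|>\lambda qU$ contribute $O(P^{-1})$ to $\fT(\xi;\cD)$. The lemma follows on summing over $\cF$.
\end{proof}

\section{The truncated singular series}\label{sect:5}
Throughout this section $f$ is irrational and case (ii) of Lemma \ref{lemma4.1} holds. Our goal is a lower bound for $\fT(\xi;\cD)$ that is uniform in $\xi$.

\begin{lemma}\label{lemma5.1}
When $(a,q)=1$, one has $|S(q,a)|^2\le\min\{2q^{-1},\Gamma q^{-3}\}$. If also $(q,\Gamma)=1$, then $|S(q,a)|^2=q^{-3}$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the group of $\bu$ modulo $q$ with $C\bu\equiv{\mathbf 0}\pmod q$. It has at most $\det C$ elements, and it is trivial when $(q,\Gamma)=1$. From the identity $g(\bx+\bu)=g(\bx)+g(\bu)+\bu^TC\bx$, we see that
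$$|S(q,a)|^2=q^{-3}\sum_{\bu\in\mathcal K}e(ag(\bu)/q),$$
and that the summand is a character of $\mathcal K$. Only the bound $2q^{-1}$ needs further argument.

If $S(q,a)\ne0$, then $q\mid g(\bu)$ for all $\bu\in\mathcal K$, and $|S(q,a)|^2=1/m$, where $m$ is the index of $\mathcal K$. Every vector $m\bu$ lies in $\mathcal K$. Thus $q$ divides the entries of $mC$, and it divides $g(m\bu)-g(-m\bu)$ for all $\bu\in\Z^3$. It follows that $q$ divides every coefficient of $2mg$. Hence $q\mid2m$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma5.2}
For all real $\xi$, the number $\fT(\xi;\cD)$ is real and positive, and satisfies $\fT(\xi;\cD)\gg1/\log Y$.
\end{lemma}

\begin{proof}
Put
$$\cA(q,n)=\sum_{\substack{a\bmod q\\(a,q)=1}}S(q,a)e(-an/q).$$
This is real and multiplicative in $q$, and by orthogonality
\begin{equation}\label{5.1}
\sum_{q\mid m}\cA(q,n)=m^{-2}\,{\rm card}\{\bx\bmod m:g(\bx)\equiv n\ ({\rm mod}\ m)\}.
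\end{equation}
The Fourier transform of $t\mapsto\lambda\phi(\lambda(t-\xi))$ is $\beta\mapsto K(\beta/\lambda)e(-\beta\xi)$. Poisson summation therefore converts (\ref{4.5}) into the identity
\begin{equation}\label{5.2}
\fT(\xi;\cC)=\lambda\sum_{n\in\Z}\phi(\lambda(n-\xi))\sum_{q\in\cC}\cA(q,n).
\end{equation}
When $\cC=\cD$, the inner sum is $\fS_1(n)\fS_2(n)$, where $\fS_i(n)=\sum_{q\in\cD_i}\cA(q,n)$.

We begin with $\fS_2(n)$. Let $p\nmid\Gamma$. On completing the square, the congruence $g(\bx)\equiv n\pmod p$ becomes the representation of a residue by a non-degenerate ternary form. If that residue is non-zero, there are $p^2\pm p$ solutions, all non-singular. Otherwise there are $p^2$ solutions, of which one is singular. By (\ref{5.1}) and Hensel's lemma, we deduce that
$$|\cA(p,n)|\le p^{-1}\quad\text{and}\quad\sum_{j\ge0}\cA(p^j,n)\ge1-p^{-1}.$$
Lemma \ref{lemma5.1} gives $|\cA(p^j,n)|\le p^{-j/2}$ for $j\ge2$. With $\sigma=1/\log Y$, it follows that
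$$\sum_{j\ge1}p^{j\sigma}|\cA(p^j,n)|\ll p^{-1}\qquad(p\le Y^3,\ p\nmid\Gamma).$$
By Rankin's trick, therefore, the sum $\fS_2(n)$ differs from the product
$$\prod_{\substack{p\le Y^3\\ p\nmid\Gamma}}\sum_{j\ge0}\cA(p^j,n)$$
by at most $P^{-\sigma/20}L^{O(1)}$. Since $P^{-\sigma/20}=\exp(-(\log L)^2/40)$, this difference is $o(1/L)$. Mertens' theorem now supplies a constant $c_0>0$ such that
\begin{equation}\label{5.3}
c_0/\log Y\le\fS_2(n)\le L^{O(1)}\qquad(n\in\Z).
\end{equation}

We turn to $\fS_1(n)$. Write $q\mid\Gamma^\infty$ to mean that every prime factor of $q$ divides $\Gamma$, and recall that $\sum_{q\mid\Gamma^\infty}q^{-1/10}\ll\Gamma^\ep$. By Lemma \ref{lemma5.1}, we have $|\cA(q,n)|\le(\Gamma/q)^{1/2}$. The series $\sum_{q\mid\Gamma^\infty}\cA(q,n)$ thus converges absolutely, and (\ref{5.1}) shows that its sum is non-negative. The terms with $q>P^{1/20}$ contribute $O(\Gamma P^{-1/50})$. In view of (\ref{4.3}), we conclude that
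\begin{equation}\label{5.4}
\fS_1(n)\ge-P^{-1/100}\qquad(n\in\Z).
\end{equation}

Although $\fS_1(n)$ may be very small for individual $n$, its mean in (\ref{5.2}) is not. Indeed, the only term of (\ref{4.5}) with $a=0$ is $K(0)$, and $\sum_{a\ne0}|K(a/x)|\ll x$ for all $x>0$. By Lemma \ref{lemma5.1} and (\ref{4.3}), therefore,
\begin{align*}
\fT(\xi;\cD_1)-K(0)&\ll\sum_{q\mid\Gamma^\infty}\min\{\lambda q^{1/2},(\lambda q)^{-1/2}\}\\
&\le\sum_{q\mid\Gamma^\infty}(\lambda q^{1/2})^{2/5}(\lambda q)^{-3/10}=\lambda^{1/10}\sum_{q\mid\Gamma^\infty}q^{-1/10}\ll\lambda^{1/20}.
\end{align*}
Since $\lambda=o(1)$, we have $\fT(\xi;\cD_1)\ge\frac12K(0)$ for large $N$, uniformly in $\xi$.

Finally, (\ref{5.3}) and (\ref{5.4}) imply that
$$\fS_1(n)\fS_2(n)\ge(c_0/\log Y)\fS_1(n)-P^{-1/200}\qquad(n\in\Z).$$
The weights in (\ref{5.2}) are non-negative, and their sum is $O(1)$. Hence
$$\fT(\xi;\cD)\ge(c_0/\log Y)\fT(\xi;\cD_1)-O(P^{-1/200})\gg1/\log Y,$$
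and the proof is complete.
\end{proof}

\section{Bounding the exceptional sets}\label{sect:6}
Let $f$ be irrational. We may suppose that $N$ is large. The complement of $\fM$ is the disjoint union of $\ft\setminus\fM$, $\fn\setminus\fM$ and $\fN\setminus\fM$. The first of these sets is handled by (\ref{2.4}). For the second, Lemma \ref{lemma2.3} shows that $|\rho(\mu;\fn\setminus\fM)|\le Y^{-1}$ outside a subset of $[N,N+M]$ of measure $O(Y^2L^4(P+M/H))$. By (\ref{4.4}), Lemma \ref{lemma3.2} applies to the third. On recalling (\ref{2.1}), we find that
\begin{equation}\label{6.1}
\sum_{\bx\in\Z^3}\phi(f(\bx)-\mu)=P\rho(\mu;\fM)+O(PY^{-\delta/3})
\end{equation}
for all $\mu\in[N,N+M]$ outside a set of measure
\begin{equation}\label{6.2}
O\bigl(N^{4\delta}(N^{1/2}+MN^{-1/4})\bigr).
\end{equation}

To prove Theorem \ref{theorem1.1}, take $\phi$ to be supported in $(-\tau,\tau)$, so that the left hand side of (\ref{6.1}) is at most $\cN(\mu)$. In either case of Lemma \ref{lemma4.1}, it follows from Lemmata \ref{lemma4.2} and \ref{lemma5.2} that $\rho(\mu;\fM)\gg1/\log Y$. Whenever (\ref{6.1}) holds, we therefore have
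$$\cN(\mu)\gg P/\log Y=P(\log L)^2/L,$$
and so $\cN(\mu)\ge\mu^{1/2}/\log\mu$ for large $N$. Since $\delta$ may be taken arbitrarily small in (\ref{6.2}), the theorem follows.

Suppose next that $f$ is of finite type, and hence irrational. In case (ii) of Lemma \ref{lemma4.1}, the number $\alpha=1/\lambda$ is large and at most $Y^4$, and every coefficient of $\alpha f$ is within $O(Y^{10}/P)$ of an integer. For large $N$ this contradicts the definition of finite type. Case (i) therefore holds, and by Lemma \ref{lemma4.2} the right hand side of (\ref{6.1}) is
$$\Omega K(0)\mu^{1/2}+O(PY^{-\delta/3}).$$
We apply this with two choices of $\phi$, a minorant and a majorant of the indicator function of $(-\tau,\tau)$, each having integral within $\eta/(2\Omega)$ of $2\tau$. Outside a set of measure (\ref{6.2}), we obtain $|\cN(\mu)-2\tau\Omega\mu^{1/2}|\le\eta\mu^{1/2}$. This proves Theorem \ref{theorem1.3}.

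\section{Forms close to rational forms}\label{sect:7}
We now prove Theorem \ref{theorem1.4}. Fix a rational number $a/b\in(1,2)$ with $a,b>0$, and let $r(n)$ be the number of representations of $n$ by the form $g(\bx)=bx_1^2+bx_2^2+ax_3^2$. In this section, implicit constants may depend on $a$ and $b$.

We apply Lemmata \ref{lemma2.1} and \ref{lemma2.2} with $g$ in place of $f$, and with $P=X^{1/2}$ for a large number $X$. On summing over dyadic $J$, the second lemma shows that the set of $\alpha\in[0,1]$ with $\nu_1\le\sigma$ has measure $O(\sigma^2)$. Since $\nu_1\gg P^{-1}$, orthogonality and the first lemma give
\begin{equation}\label{7.1}
\sum_{n\le2X}r(n)^2\le P^6\int_0^1|\theta(\alpha)|^2\d\alpha\ll P^3\int_0^1\max\{1,\nu_1^{-3}\}\d\alpha\ll X^2 .
\end{equation}

The region $X<g(\bx)\le2X$ has volume $cX^{3/2}$, for some $c>0$ depending only on $a$ and $b$. For each prime $p\nmid2ab$, some residue modulo $p$ has $p^2+p$ representations by $g$. The product of $1+1/p$ over these primes diverges. We may therefore fix a modulus $m$ and a residue $n_0$ such that the congruence $g(\bx)\equiv n_0\pmod m$ has $\Theta m^2$ solutions, where $c\,\Theta\ge72\tau$. As $X\to\infty$, we then have
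$$\sum_{\substack{X<n\le2X\\ n\equiv n_0\ ({\rm mod}\ m)}}r(n)\sim c\,\Theta m^{-1}X^{3/2}.$$
The terms with $r(n)<36\tau X^{1/2}$ contribute at most $\frac12+o(1)$ of this sum. By (\ref{7.1}) and Cauchy's inequality, there are consequently $\gg X$ integers $n\in(X,2X]$ with $r(n)\ge36\tau X^{1/2}$.

Take $X=bN$, and consider $f(\bx)=x_1^2+x_2^2+\gamma x_3^2$, where $\gamma\in(1,2)$ and $|\gamma-a/b|<\tau/(4N)$. If $g(\bx)=n\le2X$, then $x_3^2\le2N$, and so $|f(\bx)-n/b|<\tau/2$. Let $\mu\in[N,2N]$ lie within $\tau/2$ of $n/b$, for one of the integers $n$ just found. Since $\Omega\le2\pi$, we have
$$\cN(\mu)\ge36\tau N^{1/2}\ge4\tau\Omega\mu^{1/2}.$$
These $\mu$ form a set of measure $\gg N$. Thus (\ref{1.3}) holds once $N$ is large enough in terms of $a$, $b$, $\tau$ and $\Psi$.

For each natural number $j$, the set of $\gamma\in(1,2)$ for which (\ref{1.3}) holds with some $N\ge j$ therefore contains a neighbourhood of every rational number in $(1,2)$. By Baire's theorem, the intersection of these sets is residual, and so it contains an irrational number. This completes the proof of Theorem \ref{theorem1.4}.

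\section{Appendix: moments of sums over fractions}\label{sect:8}
We record here the estimate used in the proof of Lemma \ref{lemma3.2}. The passage from a sum over fractions to a divisor function goes back to \cite{Bo} and \cite{Br}. We need a version that is uniform in the order of the moment. Recall the definition of $\Xi$ from \S\ref{sect:3}.

\begin{lemma}\label{lemma8.1}
Let $R\ge1$ and $T\ge1$, and suppose that
$$F(\xi)=\sum_{1\le q\le R}\sum_{a\in\Z}c(a,q)e(a\xi/q),\quad\text{where}\quad|c(a,q)|\le\Bigl(1+\frac{|a|}{Tq}\Bigr)^{-2}.$$
Then for every natural number $l$, and every interval $I$ of length $X\le N^2$, one has
$$\Bigl(T\int_I|F(\xi)|^{2l}\d\xi\Bigr)^{1/(2l)}\ll TR\bigl(X^{1/(2l)}R^\delta\Xi+R\bigr).$$
The implicit constant is absolute.
\end{lemma}

\begin{proof}
A translation changes only the arguments of the coefficients, so we may suppose that $I=[-X/2,X/2]$. The function
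$$W(x)=\Bigl(\frac{\sin(\pi x/2)}{x}\Bigr)^2+\Bigl(\frac{\sin(\pi(x-1)/2)}{x-1}\Bigr)^2$$
satisfies $(1+|x|)^{-2}\le W(x)\ll(1+|x|)^{-2}$. Its Fourier transform $\widehat W$ is bounded, and vanishes outside $(-\frac12,\frac12)$. Put
$$\Phi(\xi)=\sum_{1\le q\le R}\sum_{a\in\Z}W\Bigl(\frac a{Tq}\Bigr)e(a\xi/q).$$
The function $\Upsilon(\xi)=\max\{0,1-|\xi|/X\}$ is at least $\frac12$ on $I$, and its Fourier transform is non-negative. On expanding the powers and comparing them term by term, we find that
$$\int_I|F(\xi)|^{2l}\d\xi\le2\int_\R\Upsilon(\xi)|F(\xi)|^{2l}\d\xi\le2\int_\R\Upsilon(\xi)|\Phi(\xi)|^{2l}\d\xi .$$

By Poisson summation,
$$\Phi(\xi)=\sum_{1\le q\le R}Tq\sum_{m\in\Z}\widehat W\bigl(T(mq-\xi)\bigr).$$
Thus $\Phi(\xi)$ vanishes unless $|\xi-n|<1/(2T)$ for some integer $n$. In that case $\Phi(\xi)\ll TR\,d(n;R)$, where $d(n;R)$ is the number of positive divisors of $n$ not exceeding $R$. We have $d(0;R)\le R$, and for $0<|n|\le N^3$ we have
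$$d(n;R)\le\sum_{q\mid n}(R/q)^\delta\le R^\delta\Xi .$$
At most $4X$ non-zero integers lie within $\frac12$ of the support of $\Upsilon$. Hence, for some absolute constant $c_1$,
$$\int_I|F(\xi)|^{2l}\d\xi\le2T^{-1}(c_1TR)^{2l}\bigl(4X(R^\delta\Xi)^{2l}+R^{2l}\bigr),$$
and the lemma follows on taking roots.
\end{proof}

\end{document}
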